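\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Delannoy numbers and maximal functions over cross-polytopes]{A short proof of uniform estimates for Delannoy numbers and of dimension-free maximal estimates over discrete cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosz, Niksi\'nski, and Wr\'obel estimated Delannoy numbers uniformly and deduced dimension-free bounds for discrete maximal functions over cross-polytopes in three restricted families of radii. We give a short proof of all these results. The lower bound for Delannoy numbers comes from Jensen's inequality, and the upper bound from one positive band-limited majorant. The same majorant reduces the maximal estimate to Stein's theorem on diffusion semigroups. No division into ranges of radii is needed, so we obtain the conjectured dimension-free bound for the full maximal function on $\ell^p(\Z^d)$ for every $p>1$.
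\end{abstract}

\subjclass[2020]{05A16, 42B25}
\keywords{Delannoy number, cross-polytope, discrete maximal function, dimension-free estimate}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $D(d,n)$ be the Delannoy number, that is, the number of lattice paths from $(0,0)$ to $(d,n)$ with steps $(1,0)$, $(0,1)$, $(1,1)$. Put $|x|_1\coloneqq|x_1|+\dots+|x_d|$ and
\[
B_n^d\coloneqq\{x\in\R^d:|x|_1\le n\},\qquad S_n^d\coloneqq\{x\in\R^d:|x|_1=n\}.
\]
It is classical that
\begin{equation}\label{eq:sym}
|B_n^d\cap\Z^d|=D(d,n)=D(n,d).
\end{equation}
Indeed, the paths have the symmetric generating function $(1-z-\zeta-z\zeta)^{-1}$, in which the coefficient of $\zeta^d$ is $(1-z)^{-1}\big(\frac{1+z}{1-z}\big)^d=\sum_{n\ge0}|B_n^d\cap\Z^d|z^n$.

For $d,n\in\N$ define
\[
\alpha\coloneqq\frac nd,\qquad r\coloneqq\frac{\sqrt{1+\alpha^2}-1}{\alpha},\qquad
H(d,n)\coloneqq\Big(\frac{1+r}{1-r}\Big)^d r^{-n}.
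\]
We write $X\lesssim Y$ if $X\le CY$ with a universal constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Our first theorem contains every assertion of the lattice point count of Kosz, Niksi\'nski, and Wr\'obel \cite[Theorem~1.4]{KNW}.

\begin{theorem}\label{thm:count}
For all $d,n\in\N$ we have
\begin{equation}\label{eq:count}
D(d,n)=|B_n^d\cap\Z^d|\approx\frac{H(d,n)}{\sqrt{\min\{d,n\}}},
\end{equation}
and if $n\le d$, then also $|S_n^d\cap\Z^d|\approx H(d,n)/\sqrt n$. Moreover,
\begin{equation}\label{eq:forms}
\begin{split}
H(d,n)&=\bigg(\frac{d}{\sqrt{d^2+n^2}-n}\bigg)^{d}\bigg(\frac{n}{\sqrt{d^2+n^2}-d}\bigg)^{n}\\
&=(2e/\alpha)^n\exp\big(nb(\alpha)\big)=(2e\alpha)^d\exp\big(db(\alpha^{-1})\big),
\end{split}
\end{equation}
where
\[
b(z)\coloneqq\frac{\arsinh z}{z}-1+\log\frac{1+\sqrt{1+z^2}}{2},\qquad z>0.
\]
The function $b$ extends to an even holomorphic function in the disk $|z|<1$, with $b(z)=\frac{z^2}{12}-\frac{3z^4}{160}+O(z^6)$.
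\end{theorem}

Next, for a function $f$ on $\Z^d$ and an integer $n\ge0$ consider the averages
\begin{align*}
M_n^df(x)&\coloneqq\frac1{|B_n^d\cap\Z^d|}\sum_{y\in B_n^d\cap\Z^d}f(x-y),\\
\mathcal S_n^df(x)&\coloneqq\frac1{|S_n^d\cap\Z^d|}\sum_{y\in S_n^d\cap\Z^d}f(x-y),
\end{align*}
and let $M_*^df\coloneqq\sup_{n\ge0}|M_n^df|$. Noninteger radii produce no new averages.

\begin{theorem}\label{thm:max}
For each $p\in(1,\infty]$ there is a constant $C(p)$ such that for all $d\in\N$ and $f\in\ell^p(\Z^d)$ we have
\begin{equation}\label{eq:max}
\|M_*^df\|_{\ell^p(\Z^d)}\le C(p)\|f\|_{\ell^p(\Z^d)}
\end{equation}
and
\begin{equation}\label{eq:sph}
\Big\|\sup_{0\le n\le d}|\mathcal S_n^df|\Big\|_{\ell^p(\Z^d)}\le C(p)\|f\|_{\ell^p(\Z^d)}.
\end{equation}
A single constant works for all $p\ge2$.
\end{theorem}

Theorem~\ref{thm:max} contains all three maximal theorems of \cite{KNW}. These concern balls of radii $n\ge cd^{3/2}$ for $p>1$, balls and spheres of radii $n\le d^{1-\varepsilon}$ for $p\ge2$, and balls of dyadic radii for $p\ge2$. The full inequality \eqref{eq:max} is conjectured in \cite[Section~1.2]{KNW}, and we know of no earlier proof.

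\subsection{Historical background and related results}

Pemantle and Wilson \cite{PW} found the asymptotics of $D(d,n)$ when $\alpha$ stays in a compact subset of $(0,\infty)$. The uniform estimate \eqref{eq:count} was proved in \cite{KNW} by the saddle point method, following Niksi\'nski and Wr\'obel \cite{NW}.

Dimension-free maximal estimates originate in Stein's theorem for Euclidean balls in $\R^d$; see \cite{StStr}. Continuous cross-polytopes were covered by M\"uller \cite{Mul}, and the discrete theory began with Bourgain, Mirek, Stein, and Wr\'obel \cite{BMSW}. After \cite{KNW}, Niksi\'nski \cite{Ni} extended the dyadic and small-scale bounds for solid averages, with $p\ge2$, to convex bodies invariant under permutations and sign changes of coordinates.

The closest results to Theorem~\ref{thm:max} concern discrete Euclidean balls. For these the analogue of \eqref{eq:max} was proved by Hormozi, Niksi\'nski, and Wr\'obel \cite{HNW}; see also Jin and Su \cite{JS}. Both papers expand the multiplier to high order at two saddle points and approximate it by combinations of the discrete Gaussians of \cite{MSW}. They then sum the errors over polynomially many radii and treat large radii by comparison with $\R^d$. The idea of comparing a discrete ball with a product kernel whose parameter lies near the saddle point is common to those papers and this one.

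\subsection{Structure of the article and our methodology}

We replace approximation by a one-sided inequality. The indicator of the ball is bounded above by a superposition of the functions $e^{-w|x|_1}$, with $w$ in a short vertical segment centered at the saddle point. Since the averages are positive operators, nothing more is needed. In particular, there are no minor arcs, asymptotic expansions, or error terms.

Section~\ref{sec:count} proves Theorem~\ref{thm:count} by elementary means. The saddle point and the use of \eqref{eq:sym} are as in \cite{KNW}. The lower bound is a known entropy argument for log-concave distributions; compare \cite{MP}. Positive band-limited majorants are also a classical device, familiar from Esseen's work on concentration functions \cite{Es}.

Section~\ref{sec:max} proves Theorem~\ref{thm:max}. The kernel $e^{-w|x|_1}$, once normalized, is an average of heat kernels at complex time. This is the lattice form of the familiar representation of the two-sided exponential density as a mixture of Gaussians. Beyond basic analysis, we use only Stein's maximal theorem for semigroups and his interpolation theorem. No result of \cite{KNW} and no maximal estimate for convex bodies is used.

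\subsection{Notation}

We omit the superscript $d$ when it is clear, and write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$ and $H$ for $H(d,n)$. We put $\N=\{1,2,\dots\}$, $\R_+=(0,\infty)$, and $m\coloneqq\min\{d,n\}$. The Fourier transform is $\widehat f(\xi)=\sum_xf(x)e^{-2\pi ix\cdot\xi}$ for $\xi\in\R^d/\Z^d$.

\section{Lattice point count -- proof of Theorem~\ref{thm:count}}
\label{sec:count}

For $\Rea w>0$ let
\[
Z(w)\coloneqq\sum_{k\in\Z}e^{-w|k|}=\coth\frac w2,\qquad
g_w(x)\coloneqq\frac{e^{-w|x|_1}}{Z(w)^d},\quad x\in\Z^d.
\]
Thus $g_w\in\ell^1(\Z^d)$ and $\sum_xg_w(x)=1$. Given $d,n\in\N$, define $s>0$ by
\[
\sinh s=d/n.
\]
Then $e^{-s}=r$ and $Z(s)=\frac{1+r}{1-r}=\alpha+\sqrt{1+\alpha^2}$, so that
\begin{equation}\label{eq:H}
H=e^{ns}Z(s)^d=\exp\Big(n\arsinh\frac dn+d\arsinh\frac nd\Big).
\end{equation}
In particular, $H(d,n)=H(n,d)$. We begin with the lower bound.

\begin{lemma}\label{lem:lower}
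If $n\le d$, then $|S_n\cap\Z^d|\ge H/(10\sqrt n)$.
\end{lemma}

\begin{proof}
Let $X$ be a random variable with
\[
\mathbb P(X=k)=q_k\coloneqq|S_k\cap\Z^d|\,e^{-sk}Z(s)^{-d},\qquad k\ge0.
\]
Then $|S_n\cap\Z^d|=Hq_n$. Differentiating $d\log Z$ once and twice at $s$ gives
\[
\E X=\frac d{\sinh s}=n,\qquad
\sigma^2\coloneqq\operatorname{Var}X=\frac{d\cosh s}{\sinh^2s}=n\sqrt{1+\alpha^2}\in[1,\sqrt2\,n].
\]

The sequence $|S_k\cap\Z^d|$ is the $d$-fold convolution of the log-concave sequence $(1,2,2,\dots)$, and hence is log-concave. (A positive sequence $(u_k)_{k\ge0}$, extended by zero, is log-concave exactly when all $2\times2$ minors of $(u_{i-j})_{i,j\ge0}$ are nonnegative. By the Cauchy--Binet formula, this property passes to convolutions.) So $k\mapsto\log q_k$ is concave. Using Jensen's inequality for this function and then for the logarithm, we get
\begin{align*}
\log\frac1{q_n}\le\E\log\frac1{q_X}
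&=\frac{\E|X-n|}{\sigma}+\E\log\frac{e^{-|X-n|/\sigma}}{q_X}\\
&\le1+\log\sum_{j\in\Z}e^{-|j|/\sigma}\le1+\log(1+2\sigma).
\end{align*}
Therefore $1/q_n\le3e\sigma\le10\sqrt n$.
\end{proof}

The upper bound is the case $f\equiv1$ of the next proposition, which is also the key to Theorem~\ref{thm:max}. For $\delta\in(0,1]$ put
\[
\Omega_\delta\coloneqq\big\{w:\Rea w>0,\ |\Ima w|\le\delta\tanh(\tfrac12\Rea w)\big\}.
\]

\begin{proposition}\label{prop:major}
For all $d,n\in\N$, $\delta\in(0,1]$, and bounded $f\colon\Z^d\to[0,\infty)$ we have
\[
\sum_{y\in B_n\cap\Z^d}f(x-y)\lesssim\frac{H}{\delta\sqrt m}\,\sup_{w\in\Omega_\delta}|g_w*f(x)|,\qquad x\in\Z^d.
\]
\end{proposition}

\begin{proof}
Let $\lambda\coloneqq\tanh(s/2)$ and $w_u\coloneqq s+i\delta\lambda u\in\Omega_\delta$ for $|u|\le1$. The function
\[
K(v)\coloneqq\int_{-1}^1(1-|u|)^2e^{iuv}\dd u=\frac{4(v-\sin v)}{v^3},\qquad K(0)=\frac23,
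\]
is continuous and positive on $\R$, and $e^{2v}K(v)\to\infty$ as $v\to\infty$. Hence $e^{2v}K(v)\gtrsim1$ for $v\ge0$. Take $v=\delta\lambda(n-|y|_1)$ and note that $2\delta\lambda\le s$. We obtain, for every $y\in\Z^d$,
\[
\mathbf 1_{B_n}(y)\lesssim e^{s(n-|y|_1)}K\big(\delta\lambda(n-|y|_1)\big)
=\int_{-1}^1(1-|u|)^2e^{w_u(n-|y|_1)}\dd u.
\]
Multiplying by $f(x-y)\ge0$, summing over $y$, and using \eqref{eq:H} gives
\begin{equation}\label{eq:major}
\sum_{y\in B_n\cap\Z^d}f(x-y)\lesssim H\int_{-1}^1\Big|\frac{Z(w_u)}{Z(s)}\Big|^d\,|g_{w_u}*f(x)|\dd u.
\end{equation}

To estimate the quotient, put $t=\delta\lambda u\in[-1,1]$. We have
\[
|Z(w_u)|^2=\frac{\cosh s+\cos t}{\cosh s-\cos t},\qquad
\lambda^2=\frac{\cosh s-1}{\cosh s+1},\qquad 1-\cos t\ge\frac{t^2}3,
\]
and $\cosh s+1\le2+d/n\le3d/m$. Consequently,
\[
\Big|\frac{Z(s)}{Z(w_u)}\Big|^2\ge1+\frac{1-\cos t}{\cosh s-1}
\ge1+\frac{m\delta^2u^2}{9d}\ge\exp\Big(\frac{m\delta^2u^2}{18d}\Big),
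\]
the last step because $1+v\ge e^{v/2}$ on $[0,1]$. The $d$-th power in \eqref{eq:major} is thus at most $\exp(-m\delta^2u^2/36)$, whose integral over $\R$ is $6\sqrt\pi/(\delta\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $g_w*1=1$, Proposition~\ref{prop:major} with $f\equiv1$ and $\delta=1$ gives $|B_n\cap\Z^d|\lesssim H/\sqrt m$. For $n\le d$, Lemma~\ref{lem:lower} therefore yields
\[
H/\sqrt n\lesssim|S_n\cap\Z^d|\le|B_n\cap\Z^d|\lesssim H/\sqrt n.
\]
The case $n>d$ of \eqref{eq:count} follows, as $D$ and $H$ are symmetric.

The first equality in \eqref{eq:forms} is a restatement of \eqref{eq:H}. Also by \eqref{eq:H},
\[
\frac{\log H}n=\log\frac{1+\sqrt{1+\alpha^2}}{\alpha}+\frac{\arsinh\alpha}{\alpha}=\log\frac{2e}\alpha+b(\alpha).
\]
This gives the second equality, and the third follows by symmetry. For $|z|<1$ the principal root $\sqrt{1+z^2}$ is even and holomorphic with positive real part, and $\arsinh z$ is the odd primitive of its reciprocal. So $b$ is even and holomorphic there. Its expansion is obtained by adding
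\[
\frac{\arsinh z}z-1=-\frac{z^2}6+\frac{3z^4}{40}+O(z^6)
\]
and
\[
\log\frac{1+\sqrt{1+z^2}}2=\frac{z^2}4-\frac{3z^4}{32}+O(z^6).\qedhere
\]
\end{proof}

\section{Full range of scales -- proof of Theorem~\ref{thm:max}}
\label{sec:max}

Dividing Proposition~\ref{prop:major} by \eqref{eq:count}, we find that for bounded $f\ge0$
\begin{equation}\label{eq:dom}
\sup_{n\ge1}M_nf\lesssim\delta^{-1}\sup_{w\in\Omega_\delta}|g_w*f|,\qquad\delta\in(0,1].
\end{equation}
We shall bound the right-hand side using heat semigroups. For $a\in\R_+^d$ and $\Rea\tau\ge0$ let $T_\tau^a$ be the operator with Fourier multiplier $e^{-\tau\psi_a}$, where
\[
\psi_a(\xi)\coloneqq\sum_{j=1}^da_j(1-\cos2\pi\xi_j).
\]
For $t>0$, the operator $T_t^a$ is convolution with a symmetric probability measure: the law at time $t$ of the random walk which jumps by each of $\pm e_j$ at rate $a_j/2$. Thus $(T_t^a)_{t>0}$ is a symmetric diffusion semigroup, that is, a strongly continuous semigroup of self-adjoint operators on $\ell^2$ which preserve positivity, fix constants, and contract every $\ell^q$. Stein's maximal theorem \cite[Chapter~III, Section~3]{St} says that every such semigroup satisfies
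\begin{equation}\label{eq:stein}
\Big\|\sup_{t>0}|T_t^af|\Big\|_q\le A_q\|f\|_q,\qquad1<q<\infty,
\end{equation}
with $A_q$ depending only on $q$.

We need \eqref{eq:stein} in a small sector. This is a special case of the Stein--Cowling maximal theorem \cite[Theorem~7]{Co}. We include the standard deduction from \eqref{eq:stein}, so that the uniformity of the constants is visible.

\begin{lemma}\label{lem:sector}
For each $p\in(1,2)$ there are $\varphi_p\in(0,\pi/4)$ and $A_p'\in\R_+$ such that for all $d\in\N$, $a\in\R_+^d$, and finitely supported $f$ we have
\[
\Big\|\sup_{|\arg\tau|\le\varphi_p}|T_\tau^af|\Big\|_p\le A_p'\|f\|_p.
\]
\end{lemma}

\begin{proof}
Write $T_\tau=T_\tau^a$ and $T^*_\varphi f\coloneqq\sup_{t>0}|T_{te^{i\varphi}}f|$. For each $x$ the function $\tau\mapsto T_\tau f(x)$ is holomorphic in $\Rea\tau>0$ and bounded by $\|f\|_2$. By the three lines theorem in the variable $\log\tau$, its supremum over $|\arg\tau|\le\varphi<\pi/2$ is at most $T^*_\varphi f(x)+T^*_{-\varphi}f(x)$. It therefore suffices to treat rays.

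First let $\varphi=\pm\pi/4$. The difference $F_t\coloneqq T_{te^{i\varphi}}f-T_tf$ has Fourier transform $\eta(t\psi_a)\widehat f$, where $\eta(v)\coloneqq\exp(-e^{i\varphi}v)-e^{-v}$. Since $F_0=0$, we have pointwise
\[
\sup_{t>0}|F_t|^2\le2\int_0^\infty|F_t||\partial_tF_t|\dd t
\le\int_0^\infty\big(|F_t|^2+|t\partial_tF_t|^2\big)\frac{\mathrm dt}t.
\]
By Plancherel's theorem, the sum of the right-hand side over $\Z^d$ is at most
\[
\|f\|_2^2\int_0^\infty\big(|\eta(v)|^2+|v\eta'(v)|^2\big)\frac{\mathrm dv}v\lesssim\|f\|_2^2.
\]
Together with \eqref{eq:stein}, this gives $\|T^*_{\pm\pi/4}f\|_2\lesssim\|f\|_2$.

Now let $q\coloneqq(1+p)/2$ and define $\theta\in(0,1)$ by $1/p=(1-\theta)/q+\theta/2$. Fix a sign, a finite set $E\subset\Z^d$, and a function $t\colon E\to\R_+$. Consider the bounded analytic family of linear operators
\[
U_\zeta f(x)\coloneqq\big(T_{t(x)\exp(\pm i\pi\zeta/4)}f\big)(x),\qquad x\in E,\quad0\le\Rea\zeta\le1.
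\]
If $\Rea\zeta=0$, the time is positive, so $\|U_\zeta f\|_{\ell^q(E)}\le A_q\|f\|_q$. If $\Rea\zeta=1$, the time has argument $\pm\pi/4$, so $\|U_\zeta f\|_{\ell^2(E)}\lesssim\|f\|_2$. Stein's interpolation theorem \cite{St56} gives $\|U_\theta f\|_{\ell^p(E)}\lesssim A_q^{1-\theta}\|f\|_p$. Taking the supremum over $E$ and $t$ bounds $T^*_{\pm\varphi_p}$ on $\ell^p$, with $\varphi_p\coloneqq\theta\pi/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $p\in(1,2)$ and $\delta\coloneqq\varphi_p/2$. By monotone convergence, we may assume that $f$ is nonnegative and finitely supported.

Let $w=\beta+i\gamma\in\Omega_\delta$ and put
\[
\tau(w)\coloneqq\frac1{\cosh w-1}=\frac1{2\sinh^2(w/2)}.
\]
Since $|\gamma|\le1$ and $\sinh\frac w2=\sinh\frac\beta2\cos\frac\gamma2+i\cosh\frac\beta2\sin\frac\gamma2$, we have
\[
|\arg\tau(w)|\le\frac{2\tan(|\gamma|/2)}{\tanh(\beta/2)}\le\frac{2|\gamma|}{\tanh(\beta/2)}\le2\delta=\varphi_p.
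\]
Summing geometric series gives $\sum_{k\in\Z}e^{-w|k|}e^{-ikv}=\sinh w/(\cosh w-\cos v)$ for $v\in\R$. As $\Rea\tau(w)>0$, it follows that
\[
\widehat{g_w}(\xi)=\prod_{j=1}^d\frac1{1+\tau(w)(1-\cos2\pi\xi_j)}
=\int_{\R_+^d}e^{-|a|_1}e^{-\tau(w)\psi_a(\xi)}\dd a.
\]
By Fourier inversion, $g_w*f(x)=\int_{\R_+^d}e^{-|a|_1}T^a_{\tau(w)}f(x)\dd a$. Here $e^{-|a|_1}\mathrm da$ is a probability measure which does not depend on $w$. Hence \eqref{eq:dom}, Minkowski's inequality, and Lemma~\ref{lem:sector} yield
\[
\Big\|\sup_{n\ge1}M_nf\Big\|_p\lesssim\frac1\delta\int_{\R_+^d}e^{-|a|_1}\Big\|\sup_{|\arg\tau|\le\varphi_p}|T_\tau^af|\Big\|_p\dd a\le\frac{A_p'}\delta\|f\|_p.
\]
Since $M_0$ is the identity, this proves \eqref{eq:max} for $p\in(1,2)$.

For $2\le p<\infty$, Jensen's inequality gives $(M_*f)^{2p/3}\le M_*(|f|^{2p/3})$. So \eqref{eq:max} holds with the constant $C(3/2)^{3/(2p)}\le\max\{1,C(3/2)\}$. The case $p=\infty$ is trivial.

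Finally, for $n\le d$ Theorem~\ref{thm:count} gives
\[
|\mathcal S_nf|\le\frac{|B_n\cap\Z^d|}{|S_n\cap\Z^d|}\,M_n|f|\lesssim M_*|f|.
\]
Thus \eqref{eq:sph} follows from \eqref{eq:max}, after multiplying $C(p)$ by a universal constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMSW} J.~Bourgain, M.~Mirek, E.~M.~Stein, B.~Wr\'obel, \emph{Dimension-free estimates for discrete Hardy--Littlewood averaging operators over the cubes in $\Z^d$}, Amer. J. Math. \textbf{141} (2019), 857--905.

\bibitem{Co} M.~G.~Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. (2) \textbf{117} (1983), 267--283.

\bibitem{Es} C.-G.~Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 210--216.

\bibitem{HNW} M.~Hormozi, J.~Niksi\'nski, B.~Wr\'obel, \emph{Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres}, arXiv:2609.10763.

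\bibitem{JS} K.~Jin, Q.~Su, \emph{Full-radius dimension-free maximal inequalities for discrete Euclidean balls}, arXiv:2609.08433.

\bibitem{KNW} D.~Kosz, J.~Niksi\'nski, B.~Wr\'obel, \emph{Uniform estimates for Delannoy numbers and dimension-free estimates for discrete maximal functions over cross-polytopes}, arXiv:2604.15844.

\bibitem{MP} J.~Melbourne, G.~Palafox-Castillo, \emph{A discrete complement of Lyapunov's inequality and its information theoretic consequences}, arXiv:2111.06997.

\bibitem{MSW} M.~Mirek, T.~Z.~Szarek, B.~Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions related to normalized sampled Gaussians}, arXiv:2503.11259.

\bibitem{Mul} D.~M\"uller, \emph{A geometric bound for maximal functions associated to convex bodies}, Pacific J. Math. \textbf{142} (1990), 297--312.

\bibitem{Ni} J.~Niksi\'nski, \emph{High-dimensional discrete 1-symmetric convex bodies and dimension-free estimates for maximal functions}, arXiv:2608.17302.

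\bibitem{NW} J.~Niksi\'nski, B.~Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions and lattice points in high-dimensional spheres and balls with small radii}, arXiv:2503.16952.

\bibitem{PW} R.~Pemantle, M.~C.~Wilson, \emph{Asymptotics of multivariate sequences. I. Smooth points of the singular variety}, J. Combin. Theory Ser. A \textbf{97} (2002), 129--161.

\bibitem{St56} E.~M.~Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{St} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Stud. 63, Princeton University Press, 1970.

\bibitem{StStr} E.~M.~Stein, J.-O.~Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

\end{thebibliography}

\end{document}
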